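\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Point vortex bursts]{An elementary construction of\\ point vortex bursts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grotto and Pappalettera that any vortex of a planar configuration of point vortices can split into three. The vortex is replaced by a small expanding triangle, whose initial size is then sent to zero. The required uniform estimate follows from the approximate conservation of one quantity, the moment of inertia. No linearisation, fixed point theorem or invariant manifold theorem is involved, and the field acting on the three vortices only has to be continuous.
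\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Point vortices, introduced by Helmholtz \cite{He1858}, describe a planar ideal fluid whose vorticity is carried by finitely many points. If these have positions $z_j\in\C$ and intensities $\xi_j\in\R$, their motion obeys
\begin{equation}\label{eq:free}
\dot{\bar z}_j=\frac1{2\pi i}\sum_{\ell\neq j}\frac{\xi_\ell}{z_j-z_\ell}.
\end{equation}
We refer to \cite{MaPu94} for the model and its relation to Euler's equations. The right-hand side is singular when two positions coincide, and solutions can reach this singularity. One speaks of a \emph{collapse} when several vortices meet in finite time, and of a \emph{burst} when they issue from a common point. For three isolated vortices there are explicit self-similar examples, see \cite{Gr1877,NoSe79,Ar10}.

Grotto and Pappalettera \cite[Theorem 3.1]{GrPa22} showed that bursts also occur in the presence of other vortices: \emph{in any finite configuration of distinct vortices, any vortex of intensity $\xi\neq0$ can split into three, of intensities $-\xi/3$, $2\xi/3$, $2\xi/3$, with the enlarged system solving \eqref{eq:free} for small positive times}. They deduced from this the non-uniqueness of point vortex weak solutions of Euler's equations. The purpose of this note is to give an elementary proof of their result, which is restated in full as Theorem~\ref{thm:main}.

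The original proof linearises the dynamics at a self-similar burst and checks a condition on the eigenvalues of a $4\times4$ matrix. It then produces a burst in a given external field by Schauder's theorem, shows that this burst is a Lipschitz function of the field, and couples it to the other vortices through a second fixed point. That construction has since been applied to generalised SQG vortices \cite{GrPa25} and to surfaces \cite{DrKhKh26}. A shorter route was recently taken by Yang \cite{Ya26a,Ya26b}, who passes to similarity variables, adds the scale as an unknown, and finds collapses on a strong stable manifold of the resulting equilibrium. Those papers deal with the half-plane and the quadrant, but the method is not tied to these domains and needs no stability of the profile. It still rests on a linearisation and on invariant manifold theory.

Our argument stays in the original time variable and uses only local existence for ordinary differential equations and the Ascoli--Arzel\`a theorem. We start the three vortices from an expanding triangle of size $\epsilon$ whose moment of inertia $J$ vanishes. As long as the shape stays close to the initial one, the size $r$ is at least of order $\sqrt t$. The free motion conserves $J$, so a bounded perturbation gives $\dot J=O(r)$, and thus $J=O(r^3)$. The shape moves at speed $O(|J|/r^4+1/r)$, which is then $O(t^{-1/2})$. This bound is integrable and independent of $\epsilon$. The shape therefore does stay close to the initial one for a fixed time, and we can let $\epsilon\to0$.

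The facts about three \emph{free} vortices behind this argument are known. The reduction to size and shape, and the stability of expanding triangles, go back to \cite{Gr1877,Sy49,TaTi88}; see \cite{GaSv26} for a recent account. That the velocity of the shape contains the moment of inertia as a factor is displayed, for instance, by Grotto and Viviani \cite[Eq.~(24)]{GrVi26}, who follow this quantity through a collapse perturbed by small noise. The idea of controlling a perturbed expanding triangle by almost conserved quantities was used by Zbarsky \cite{Zb21}, for vortex patches at large times and with both the energy and the moment of inertia. What we add is that the moment of inertia alone yields an estimate that is uniform down to size zero, and that this estimate suffices to construct bursts.

In Section~\ref{sec:perturbed} we construct bursts under an arbitrary continuous perturbation. Section~\ref{sec:many} obtains Theorem~\ref{thm:main} as a special case and closes with some remarks.

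\subsection{Notation}
On $\C^n$ we use the norm $|X|=\max_j|X_j|$. Throughout, $\xi\neq0$ is a fixed real number and
\begin{equation}\label{eq:intensities}
\xi_1=-\tfrac13\xi,\qquad \xi_2=\xi_3=\tfrac23\xi,\qquad \kappa=\frac{\xi}{6\pi}.
\end{equation}
The letter $C$ stands for positive constants that may change from line to line. They never depend on time or on the solution considered.

\section{Bursts under a Continuous Perturbation}\label{sec:perturbed}

We treat the three vortices $z=(z_1,z_2,z_3)$ and their environment $y\in\C^N$, $N\geq0$, as a single unknown $X=(z,y)$. Let $X_0=(0,y^0)\in\C^3\times\C^N$, let $\Omega\subset\R\times\C^{3+N}$ be an open neighbourhood of $(0,X_0)$, and let $f_j,g_k:\Omega\to\C$ be continuous. On the part of $\Omega$ where $z_1,z_2,z_3$ are distinct, consider the system
\begin{equation}\label{eq:perturbed}
\begin{aligned}
\dot{\bar z}_j&=\frac1{2\pi i}\sum_{\ell\neq j}\frac{\xi_\ell}{z_j-z_\ell}+f_j(t,X), && j=1,2,3,\\
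\dot{\bar y}_k&=g_k(t,X), && k=1,\dots,N.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:burst}
There exist $T>0$ and $X\in C^{1/2}([0,T],\C^{3+N})$ such that $X(0)=X_0$ and $X$ is a $C^1$ solution of \eqref{eq:perturbed} on $(0,T]$.
\end{prop}

We will use Peano's theorem in the following form \cite[Chapter II]{Ha02}: if a vector field is continuous on an open set of space-time, then from each point of that set there starts a solution that can be continued until its graph leaves every compact subset. For Theorem~\ref{thm:main} the field is smooth, so the Cauchy--Lipschitz theorem is enough.

\subsection{Size, Shape and Moment of Inertia}
Set
\begin{equation*}
u=\frac{z_2-z_3}2,\qquad v=z_1-\frac{z_2+z_3}2,
\end{equation*}
so that the sides of the triangle are $z_2-z_3=2u$, $z_1-z_2=v-u$ and $z_1-z_3=v+u$. Its \emph{size}, \emph{shape} and \emph{moment of inertia} are
\begin{equation*}
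r=|u|,\qquad p=\frac vu,\qquad J=3|u|^2-|v|^2.
\end{equation*}
The last one is a constant multiple of $\sum_{j\neq\ell}\xi_j\xi_\ell|z_j-z_\ell|^2$. Fix a shape $p_0$ with $p_0^2=-3i\sgn\xi$. Then
\begin{equation}\label{eq:p0}
|p_0|^2=3,\qquad \im Q(p_0)=\tfrac3{10}|\kappa|>0,\qquad\text{where}\quad Q(p)=\frac{\kappa p^2}{p^2-1}.
\end{equation}

\begin{lemma}\label{lem:ineq}
There exist $\delta,c,C>0$ such that the set
\begin{equation*}
\RR=\big\{(t,X):\ 0\leq t\leq\delta,\ |X-X_0|\leq\delta,\ u\neq0,\ |p-p_0|\leq\delta\big\}
\end{equation*}
has closure in $\Omega$, we have $|z_j-z_\ell|\geq r/5$ on $\RR$ for $j\neq\ell$, and every solution of \eqref{eq:perturbed} satisfies, while in $\RR$,
\begin{equation}\label{eq:ineq}
\frac{d}{dt}r^2\geq c,\qquad |\dot J|\leq Cr,\qquad |\dot p|\leq C\Big(\frac{|J|}{r^4}+\frac1r\Big),\qquad |\dot X|\leq\frac Cr.
\end{equation}
\end{lemma}

\begin{proof}
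Choose $\delta_0\leq1/2$ so that the compact set $\{0\leq t\leq\delta_0,\ |X-X_0|\leq\delta_0\}$ lies in $\Omega$. The functions $f_j,g_k$ are bounded there. We take $\delta\leq\delta_0$, and the constants implied in $O(\cdot)$ below do not depend on $\delta$. On $\RR$ we have $r\leq\delta$ and $6/5\leq|p|\leq3$. Hence $Q(p)$ is bounded, $r\leq|v|\leq3r$, and the sides $2r$ and $|p\mp1|r$ are all at least $r/5$. This already gives the bound on $\dot X$.

By \eqref{eq:intensities}, the equations for the three vortices read
\begin{gather*}
i\dot{\bar z}_1=\frac{2\kappa}{v-u}+\frac{2\kappa}{v+u}+O(1),\\
i\dot{\bar z}_2=\frac{\kappa}{v-u}+\frac\kappa u+O(1),\qquad
i\dot{\bar z}_3=\frac{\kappa}{v+u}-\frac\kappa u+O(1).
\end{gather*}
Thus $i\dot{\bar u}=\frac{\kappa u}{v^2-u^2}+\frac\kappa u+O(1)$ and $i\dot{\bar v}=\frac{3\kappa v}{v^2-u^2}+O(1)$, which we write as
\begin{equation}\label{eq:uv}
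u\dot{\bar u}=-iQ(p)+O(r),\qquad v\dot{\bar v}=-3iQ(p)+O(r).
\end{equation}
Taking real parts,
\begin{equation}\label{eq:moduli}
\frac d{dt}|u|^2=2\im Q(p)+O(r),\qquad \frac d{dt}|v|^2=6\im Q(p)+O(r).
\end{equation}
It follows that $\dot J=O(r)$. Since $r\leq\delta$ and $|p-p_0|\leq\delta$, it also follows from \eqref{eq:p0} that $\frac d{dt}r^2\geq c:=\im Q(p_0)$ once $\delta$ is small enough. Finally, again by \eqref{eq:uv},
\begin{equation*}
\frac{\dot{\bar p}}{\bar p}=\frac{v\dot{\bar v}}{|v|^2}-\frac{u\dot{\bar u}}{|u|^2}=-iQ(p)\frac{J}{|u|^2|v|^2}+O\Big(\frac1r\Big),
\end{equation*}
which gives the bound on $\dot p$.
\end{proof}

\subsection{A Limit of Small Triangles}

\begin{proof}[Proof of Proposition~\ref{prop:burst}]
For $0<\epsilon<\delta/4$, let $X^\epsilon$ be a maximal solution of \eqref{eq:perturbed} with
\begin{equation*}
X^\epsilon(0)=(\epsilon p_0,\epsilon,-\epsilon,y^0).
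\end{equation*}
At time $0$ it has $r=\epsilon$, $p=p_0$, $J=0$ and $|X^\epsilon-X_0|=\sqrt3\,\epsilon<\delta/2$. Let $\tau>0$ be the supremum of the times up to which $X^\epsilon$ exists and stays in $\RR$. We apply the inequalities \eqref{eq:ineq} on $[0,\tau)$, in order. By the first, $r$ is increasing and
\begin{equation}\label{eq:size}
r(t)^2\geq\epsilon^2+ct.
\end{equation}
By the second, $|J(t)|\leq Ct\,r(t)\leq Cr(t)^3$. The last two then give $|\dot p|+|\dot X^\epsilon|\leq C/r\leq C/\sqrt t$. Integrating, we find $C_1$ independent of $\epsilon$ such that
\begin{equation}\label{eq:holder}
|p(t)-p(s)|+|X^\epsilon(t)-X^\epsilon(s)|\leq C_1\big(\sqrt t-\sqrt s\big),\qquad 0\leq s\leq t<\tau.
\end{equation}

Fix $T\in(0,\delta)$ with $C_1\sqrt T\leq\delta/2$. We claim that $\tau>T$. Suppose that $\tau\leq T$. On $[0,\tau)$ the solution lies in the compact set $\RR\cap\{r\geq\epsilon\}$, so it continues beyond $\tau$. By \eqref{eq:holder} with $s=0$, at time $\tau<\delta$ we have $|p-p_0|<\delta$ and $|X^\epsilon-X_0|<\delta$. The solution therefore stays in $\RR$ a little longer, contradicting the definition of $\tau$.

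By \eqref{eq:holder} and the Ascoli--Arzel\`a theorem, along a sequence $\epsilon\to0$ the curves $X^\epsilon$ converge uniformly on $[0,T]$ to some $X\in C^{1/2}$ with $X(0)=X_0$. Let $s\in(0,T)$. By \eqref{eq:size}, the graphs of the $X^\epsilon$ over $[s,T]$ all lie in the compact set $\RR\cap\{r^2\geq cs\}$. There the three vortices are distinct and the right-hand side of \eqref{eq:perturbed} is uniformly continuous. We can thus pass to the limit in the integral form of \eqref{eq:perturbed} on $[s,T]$. As $s$ is arbitrary, $X$ is a $C^1$ solution on $(0,T]$.
\end{proof}

\section{Bursts among Many Vortices}\label{sec:many}

Since \eqref{eq:free} is invariant under translations, the vortex to be split may be placed at the origin.

\begin{thm}[Grotto--Pappalettera]\label{thm:main}
Let $y_1^0,\dots,y_N^0\in\C\smallsetminus\{0\}$ be distinct, let $\zeta_1,\dots,\zeta_N\in\R$, and let $\xi\neq0$ and $\xi_1,\xi_2,\xi_3$ be as in \eqref{eq:intensities}. There exist $T>0$ and a solution $(z,y):(0,T)\to\C^3\times\C^N$, with all $N+3$ positions distinct, of
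\begin{align}
\dot{\bar z}_j&=\frac1{2\pi i}\sum_{\ell\neq j}\frac{\xi_\ell}{z_j-z_\ell}+\frac1{2\pi i}\sum_{h=1}^N\frac{\zeta_h}{z_j-y_h}, && j=1,2,3,\label{eq:z}\\
\dot{\bar y}_k&=\frac1{2\pi i}\sum_{\ell=1}^3\frac{\xi_\ell}{y_k-z_\ell}+\frac1{2\pi i}\sum_{h\neq k}\frac{\zeta_h}{y_k-y_h}, && k=1,\dots,N,\label{eq:y}
\end{align}
such that $z_j(t)\to0$ and $y_k(t)\to y_k^0$ as $t\to0$, for all $j$ and $k$.
\end{thm}

\begin{proof}
Let $\Omega$ be the set of $(t,z,y)$ such that the $y_k$ differ from each other and from every $z_j$. It is open and contains $(0,X_0)$, where $X_0=(0,y^0)$. Let $f_j$ be the second term on the right of \eqref{eq:z}, and let $g_k$ be the right-hand side of \eqref{eq:y}. These functions are continuous on $\Omega$, so Proposition~\ref{prop:burst} applies.
\end{proof}

\begin{rmk}
Reversing time and the signs of all intensities gives a collapse onto any prescribed configuration. The same proof also gives bursts at any interior point of a smooth bounded domain, or on the flat torus, with or without other vortices. Indeed, the regular part of the Green function only adds to $f_j$ and $g_k$ terms that are smooth near $X_0$. Any continuous external field can be added in the same way, whereas \cite{GrPa22} requires one that is $C^2$ in space and Lipschitz in time.
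\end{rmk}

\begin{rmk}
Letting $\epsilon\to0$ in \eqref{eq:holder} gives $p(t)=p_0+O(\sqrt t)$, and then \eqref{eq:moduli} gives $r(t)^2=2\im Q(p_0)\,t+O(t^{3/2})$. The burst is thus asymptotically self-similar. The interaction energy of the three vortices is
\begin{equation*}
-\frac1{2\pi}\sum_{j\neq\ell}\xi_j\xi_\ell\log|z_j-z_\ell|=\frac{2\xi^2}{9\pi}\log\frac{|p^2-1|}4,
\end{equation*}
whose limit as $t\to0$ is negative because $|p_0^2-1|=\sqrt{10}$. The other terms of the Hamiltonian tend to their values before the splitting, so these bursts lose energy, as do those of \cite[Section 4]{GrPa22}.
\end{rmk}

\begin{rmk}
Along the way, \cite{GrPa22} also obtains uniqueness within a normalised class of bursts and Lipschitz dependence on the external field. These statements serve there to set up the second fixed point. They are not part of Theorem~\ref{thm:main}, and the present argument neither uses nor reproves them.
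\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ar10} H. Aref, \emph{Self-similar motion of three point vortices}, Phys. Fluids \textbf{22} (2010), 057104.

\bibitem{DrKhKh26} T. D. Drivas, B. A. Khanikati and V. A. Khanikati, \emph{On the collapse of three point vortices on surfaces}, arXiv:2607.16490.

\bibitem{GaSv26} T. Gallay and V. \v{S}ver\'ak, \emph{The three-vortex system: Hopf fibration, symplectic reduction, and near-collisions}, arXiv:2609.10847.

\bibitem{Gr1877} W. Gr\"obli, \emph{Specielle Probleme \"uber die Bewegung geradliniger paralleler Wirbelf\"aden}, Z\"urcher und Furrer, Z\"urich, 1877.

\bibitem{GrPa22} F. Grotto and U. Pappalettera, \emph{Burst of point vortices and non-uniqueness of 2D Euler equations}, Arch. Ration. Mech. Anal. \textbf{245} (2022), 89--126. Numbering refers to arXiv:2011.13329.

\bibitem{GrPa25} F. Grotto and U. Pappalettera, \emph{Collapse and burst of generalized Surface Quasi-Geostrophic point vortices}, arXiv:2505.19782.

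\bibitem{GrVi26} F. Grotto and M. Viviani, \emph{Spontaneous stochasticity in three-vortex collapse}, arXiv:2612.18314.

\bibitem{Ha02} P. Hartman, \emph{Ordinary Differential Equations}, 2nd ed., SIAM, Philadelphia, 2002.

\bibitem{He1858} H. Helmholtz, \emph{\"Uber Integrale der hydrodynamischen Gleichungen, welche den Wirbelbewegungen entsprechen}, J. Reine Angew. Math. \textbf{55} (1858), 25--55.

\bibitem{MaPu94} C. Marchioro and M. Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, New York, 1994.

\bibitem{NoSe79} E. A. Novikov and Yu. B. Sedov, \emph{Vortex collapse}, Sov. Phys. JETP \textbf{50} (1979), 297--301.

\bibitem{Sy49} J. L. Synge, \emph{On the motion of three vortices}, Canad. J. Math. \textbf{1} (1949), 257--270.

\bibitem{TaTi88} J. Tavantzis and L. Ting, \emph{The dynamics of three vortices revisited}, Phys. Fluids \textbf{31} (1988), 1392--1409.

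\bibitem{Ya26a} C. Yang, \emph{On the finite-time singularities of point-vortex systems I: The half-plane}, arXiv:2611.01014.

\bibitem{Ya26b} C. Yang, \emph{On the finite-time singularities of point-vortex systems II: Upper right quadrant}, arXiv:2611.30946.

\bibitem{Zb21} S. Zbarsky, \emph{From point vortices to vortex patches in self-similar expanding configurations}, Comm. Math. Phys. \textbf{388} (2021), 707--733; arXiv:1912.10862.

\end{thebibliography}

\end{document}
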